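# A short proof of the volume bound for the identification of stochastic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfander and Zheltov proved that a class of stochastic operators cannot be stably identified from one input signal if the autocorrelations of their spreading functions may occupy a set of inner Jordan content greater than one. We give a short, self-contained proof, based on integrating one kernel in two orders. It applies to every admissible measurable set of Lebesgue measure greater than one. The same tools give short proofs of their theorems on defective patterns and on delta trains.

## 1. Statement and background

### Notation

Pairings are conjugate-linear in the second argument, and $|U|$ is Lebesgue measure. For $z=(t,\nu)\in\mathbb R^{2d}$ let
$$\pi(z)\varphi(x)=e^{2\pi i\nu\cdot x}\varphi(x-t).$$
Let $g(x)=2^{d/4}e^{-\pi|x|^2}$ and $g_w=\pi(w)g$. The modulation spaces $M^\infty$ and $M^1$ have norms
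$$\|F\|_{M^\infty}=\sup_w|\langle F,g_w\rangle|,\qquad \|\varphi\|_{M^1}=\int|\langle\varphi,g_w\rangle|\,dw .$$
From time-frequency analysis we use only the following basic facts [G, Chapters 3 and 11].

* A tempered distribution $\varphi$ is in $L^2$ exactly when $w\mapsto\langle\varphi,g_w\rangle$ is. For $\varphi,\psi\in L^2$, Moyal's identity holds: $\int\langle\varphi,g_w\rangle\langle g_w,\psi\rangle\,dw=\langle\varphi,\psi\rangle$.
* The inclusions $\mathcal S\subset M^1\subset L^2$ are continuous, and $|\langle F,\varphi\rangle|\le\|F\|_{M^\infty}\|\varphi\|_{M^1}$.
* Each $\pi(z)$ is an isometry of $M^1$ and of $M^\infty$.

Put $V_F\varphi(z)=\langle\varphi,\pi(z)F\rangle$. For a compactly supported distribution $\eta$ on $\mathbb R^{2d}$, the operator $H_\eta=\int\eta(z)\pi(z)\,dz$ is defined by
$$\langle H_\eta F,\varphi\rangle=\langle\eta,V_F\varphi\rangle,\qquad F\in M^\infty(\mathbb R^d),\ \varphi\in\mathcal S(\mathbb R^d).$$

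### The identification problem

We follow [PZ]. Let $\mathrm{RV}$ be the Hilbert space of zero-mean random variables of finite variance. As in [PZ], it is infinite-dimensional. A *process* on $\mathbb R^n$ is a bounded conjugate-linear map $\mathbf X:M^1(\mathbb R^n)\to\mathrm{RV}$. Its autocorrelation is the distribution given by
$$\langle R_{\mathbf X},\varphi\otimes\bar\psi\rangle=\mathbb E\big[\mathbf X(\varphi)\overline{\mathbf X(\psi)}\big].$$

A compactly supported process $\boldsymbol\eta$ on $\mathbb R^2$ defines a stochastic operator by $(\mathbf Hf)(\varphi)=\boldsymbol\eta(V_f\varphi)$, where $V_f\varphi$ is cut off smoothly away from $\operatorname{supp}\boldsymbol\eta$. For $M\subset\mathbb R^4$, the class $\mathrm{StOPW}(M)$ consists of these operators with $\operatorname{supp}R_{\boldsymbol\eta}\subset M$.

A signal $f\in M^\infty(\mathbb R)$ *identifies* this class if there are $A,A'>0$ such that all $\mathbf H_1,\mathbf H_2$ in it satisfy
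$$A\|R_{\boldsymbol\eta_1}-R_{\boldsymbol\eta_2}\|_{M^\infty}\le\|R_{\mathbf H_1f}-R_{\mathbf H_2f}\|_{M^\infty}\le A'\|R_{\boldsymbol\eta_1}-R_{\boldsymbol\eta_2}\|_{M^\infty}.\tag{1}$$

A subset of $\mathbb R^2\times\mathbb R^2$ is *admissible* if, whenever it contains $(z,z')$, it also contains $(z',z)$, $(z,z)$ and $(z',z')$. In particular, the unions of lattice boxes with admissible index sets used in [PZ] are admissible.

**Theorem 1.** *If $M\subset\mathbb R^4$ is admissible and measurable and $|M|>1$, then no $f\in M^\infty(\mathbb R)$ identifies $\mathrm{StOPW}(M)$.*

### Previous results

For deterministic operators, the threshold one was proposed by Kailath and Bello; see [WPK] for the history. Its necessity was proved by Kozek and Pfander [KP] for rectangles and by Pfander and Walnut [PW] for open sets. Grip, Pfander and Rashkov [GPR] derived a related deterministic criterion from the density theorem for Gabor molecules.

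The main theorem of Pfander and Zheltov [PZ, Theorem 4.7] is Theorem 1 for bounded $M$ of inner Jordan content greater than one. I know of no other proof of it. Their proof proceeds as follows:

1. It approximates $M$ by lattice boxes and builds a Riesz basis of localization operators.
2. It discretizes the output, using the Lyubarskii–Seip–Wallstén theorem on Gaussian Gabor frames.
3. It proves that the resulting bi-infinite matrix decays away from a slanted diagonal.
4. It proves and applies a non-invertibility theorem for such matrices.

### What is new

The proof in Sections 2 and 3 uses no discretization and no frame or density theorem. The four steps above are replaced by one convolution estimate and one double-counting argument for a resolvent.

The theorem is also stronger. Inner Jordan content never exceeds Lebesgue measure, and here $M$ may be unbounded or have empty interior.

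Sections 4 and 5 are not needed for Theorem 1. They recover the results of [PZ] on defective patterns and delta trains.

Several ingredients have precedents. Double counting against a continuous frame comes from Kolountzakis and Lagarias [KL] and from the Nitzan–Olevskii proof of Landau's theorem [NO]; see also [FGHKR, MR]. Daubechies, Landau and Landau [DLL] combined a resolvent with a trace for lattice Gabor systems. Lemma 2 is a variant of a localization estimate in [KP]. Adding a multiple of the identity to obtain a covariance, as in Lemma 4, is done for matrices in [PZ].

## 2. Deterministic operators with small output

For $w=(x,\xi)\in\mathbb R^{2d}$ put
$$e_w(t,\nu)=e^{2\pi i(\xi\cdot t-\nu\cdot x)},\qquad \hat\eta(w)=\langle\eta,e_w\rangle .$$
This is the Fourier transform up to a rotation, so Plancherel's theorem holds for it.

Fix $F\in M^\infty(\mathbb R^d)$, a compact set $U\subset\mathbb R^{2d}$, and $\chi\in C_c^\infty$ equal to $1$ near $U$. Constants $C$ depend only on these data. For $\eta$ supported in $U$ we have $\hat\eta(w)=\langle\eta,\chi e_w\rangle$, so
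$$\|\hat\eta\|_\infty\le\|\chi\|_{M^1}\|\eta\|_{M^\infty}.\tag{2}$$

**Lemma 2.** *There is $\Theta\in L^1(\mathbb R^{2d})$ such that every distribution $\eta$ supported in $U$ satisfies*
$$|\langle H_\eta F,g_w\rangle|\le(|\hat\eta|*\Theta)(w)\qquad\text{for all }w.$$

*Proof.* Let $F_w=\pi(w)^*F$ and $\psi_w=\chi\,V_{F_w}g$. The relation $\pi(z)\pi(w)=\overline{e_w(z)}\,\pi(w)\pi(z)$ gives $V_Fg_w=e_wV_{F_w}g$. Hence
$$\langle H_\eta F,g_w\rangle=\langle\eta,e_w\psi_w\rangle=\int\hat\eta(u)\,\overline{\hat\psi_w(u-w)}\,du .$$
Now $\psi_w(z)=\chi(z)\langle\pi(z)^*g,F_w\rangle$. The map $z\mapsto\pi(z)^*g$ is smooth into $\mathcal S$, and $\|F_w\|_{M^\infty}=\|F\|_{M^\infty}$. So the $\psi_w$ have a common compact support, and each of their derivatives is bounded uniformly in $w$. Integration by parts gives
$$|\hat\psi_w(v)|\le C(1+|v|)^{-2d-1}=:\Theta(v).\qquad\square$$

By Young's inequality, for $\eta$ supported in $U$,
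$$\|H_\eta F\|_2\le C\|\eta\|_2,\qquad \|H_\eta F\|_{M^\infty}\le C\|\hat\eta\|_\infty,\qquad \|H_\eta F\|_{M^1}\le C\|\hat\eta\|_1.\tag{3}$$

The next proposition is the core of the proof. Its model is the inequality $\operatorname{tr}(I+T^*T)^{-1}\ge m-n$ for a linear map $T:\mathbb C^m\to\mathbb C^n$. The roles of $m$ and $n$ are played by $|U|$ and $1$.

**Proposition 3.** *Suppose $|U|>1$. For every $\varepsilon>0$ there is $\eta\in L^2(U)$ with*
$$\|H_\eta F\|_2\le\varepsilon,\qquad\|\hat\eta\|_\infty\ge|U|-1-\varepsilon .$$

*Proof.* Let $s=|U|^{1/2}/\varepsilon$. By (3), $T\eta=sH_\eta F$ defines a bounded operator $T:L^2(U)\to L^2(\mathbb R^d)$. Put $Q=(I+T^*T)^{-1}$ and $B=TQ$. Then
$$T^*B=I-Q,\qquad B^*B=Q(I-Q)\le I,\qquad BT^*=I-(I+TT^*)^{-1}\le I .$$

Regard $e_u$ as an element of $L^2(U)$, of norm $|U|^{1/2}$, and let $\eta_u=Qe_u$. Then
$$\|H_{\eta_u}F\|_2=s^{-1}\|Be_u\|_2\le\varepsilon,\qquad \hat\eta_u(u)=\langle Qe_u,e_u\rangle=|U|-\langle Be_u,Te_u\rangle .$$
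It remains to find $u$ for which the real number $\langle Be_u,Te_u\rangle$ is at most $1+\varepsilon$.

Consider the kernel
$$k(u,w)=\langle Be_u,g_w\rangle\,\langle g_w,Te_u\rangle .$$
Moyal's identity and Plancherel's theorem give, respectively,
$$\int k(u,w)\,dw=\langle Be_u,Te_u\rangle,\qquad \int k(u,w)\,du=\langle BT^*g_w,g_w\rangle\le1.\tag{4}$$
For the first factor of $k$, the same identities give
$$\int|\langle Be_u,g_w\rangle|^2dw=\|Be_u\|^2\le|U|,\qquad\int|\langle Be_u,g_w\rangle|^2du=\|B^*g_w\|^2\le1 .$$
By Lemma 2, the second factor has modulus at most $h(w-u)$, where
$$h=s\,|\widehat{1_U}|*\Theta\in L^2 .$$

Let $D\subset\mathbb R^{2d}$ be a ball. By Cauchy–Schwarz, $k$ is integrable over $D\times\mathbb R^{2d}$ and over $\mathbb R^{2d}\times D$. The two integrals differ by at most $\iint_E|k|$, where $E=(D\times D^c)\cup(D^c\times D)$. Cauchy–Schwarz and the substitution $v=w-u$ give
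$$\frac1{|D|}\iint_E|k|\le(|U|+1)^{1/2}\left(\int h(v)^2\,\frac{|D\,\triangle\,(D-v)|}{|D|}\,dv\right)^{1/2}.$$
The fraction inside the integral is at most $2$, and it tends to $0$ for each $v$ as the radius of $D$ grows. By dominated convergence, the right side is less than $\varepsilon$ for large $D$. Then (4) yields
$$\frac1{|D|}\int_D\langle Be_u,Te_u\rangle\,du<1+\varepsilon,$$
so some $u\in D$ has the required property. $\square$

## 3. Proof of Theorem 1

Fix $f\in M^\infty(\mathbb R)$. The orthogonal map $J(t,\nu,t',\nu')=(t,t',\nu,-\nu')$ preserves Lebesgue measure and the $M^\infty$ norm, and
$$\pi\big(J(z,z')\big)(f\otimes\bar f)=\pi(z)f\otimes\overline{\pi(z')f}.$$
For a compactly supported distribution $K$ on $\mathbb R^4$, define
$$\Psi K=H_{K\circ J^{-1}}(f\otimes\bar f).$$
Then
$$\langle\Psi K,\varphi\otimes\bar\psi\rangle=\langle K,V_f\varphi\otimes\overline{V_f\psi}\rangle\qquad(\varphi,\psi\in\mathcal S).$$
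This shows that $R_{\mathbf Hf}=\Psi R_{\boldsymbol\eta}$. It also shows that $\Psi$ commutes with the involution $K^*(z,z')=\overline{K(z',z)}$, which is isometric on $M^\infty$.

**Lemma 4.** *If $M$ is admissible and the left inequality in (1) holds on $\mathrm{StOPW}(M)$, then*
$$A\|K\|_{M^\infty}\le2\|\Psi K\|_{M^\infty}$$
*for every $K\in L^2(\mathbb R^4)$ with compact support contained in $M$.*

*Proof.* First let $K=K^*$, and let $S\subset\mathbb R^2$ be the projection of $\operatorname{supp}K$. Then $K$ is the kernel of a self-adjoint operator on $L^2(S)$ of norm at most $\tau=\|K\|_2$. So $P_1=\tau I+K$ and $P_2=\tau I$ are positive semidefinite.

Take a conjugate-linear isometry $W:L^2(S)\to\mathrm{RV}$ and set
$$\boldsymbol\eta_j(\varphi)=W\big(P_j^{1/2}(\varphi|_S)\big).$$
These processes are supported in $S$, and $\mathbb E[\boldsymbol\eta_j(\varphi)\overline{\boldsymbol\eta_j(\psi)}]=\langle P_j\psi,\varphi\rangle_{L^2(S)}$. That is,
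$$R_{\boldsymbol\eta_2}=\tau1_S(z)\,\delta(z-z'),\qquad R_{\boldsymbol\eta_1}=R_{\boldsymbol\eta_2}+K .$$
Both are supported in $M$, by admissibility. Thus (1) gives $A\|K\|_{M^\infty}\le\|\Psi K\|_{M^\infty}$.

In general, write $K=K_1+iK_2$ with $K_1=(K+K^*)/2$ and $K_2=(K-K^*)/(2i)$. These kernels are Hermitian and supported in $M$, and $\|\Psi K_j\|_{M^\infty}\le\|\Psi K\|_{M^\infty}$. Apply the first case to each and add. $\square$

*Proof of Theorem 1.* Suppose that $f$ identifies $\mathrm{StOPW}(M)$. By inner regularity, there is a compact $U\subset JM$ with $|U|>1$. Take $\eta$ from Proposition 3 with $d=2$ and $F=f\otimes\bar f$, and let $K=\eta\circ J$. By (2) and Lemma 4,
$$|U|-1-\varepsilon\le\|\hat\eta\|_\infty\le C\|K\|_{M^\infty}\le\frac{2C}{A}\|\Psi K\|_{M^\infty}\le\frac{2C}{A}\|H_\eta F\|_2\le\frac{2C}{A}\,\varepsilon .$$
Letting $\varepsilon\to0$ gives $|U|\le1$, a contradiction. $\square$

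## 4. Defective patterns

Pfander and Zheltov showed that two configurations prevent identification in the sense of (1), even at small volume [PZ, Theorems 5.2 and 5.3]. In their setting, the sets $S_j$ below are unions of lattice boxes.

**Theorem 5.** *Let $M$ be admissible. Let $S_1,S_2\subset\mathbb R^2$ be disjoint measurable sets of positive measure with $|S_1|+|S_2|>1$. Suppose that $M$ contains either*

* *(i) $(S_1\times S_1)\cup(S_2\times S_2)$ ("two squares"), or*
* *(ii) $(S_1\times S_2)\cup(S_2\times S_1)$ ("butterfly").*

*Then no $f\in M^\infty(\mathbb R)$ identifies $\mathrm{StOPW}(M)$.*

*Proof.* Suppose that $f$ does. By inner regularity we may assume that the $S_j$ are compact. Apply Proposition 3 with $d=1$, $F=f$ and $U=S_1\cup S_2$, and write $\eta=\eta_1+\eta_2$ with $\eta_j\in L^2(S_j)$. By starting with $\varepsilon/2$ and perturbing slightly, we may assume that both $\eta_j$ are nonzero.

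Put
$$n_j=\|\hat\eta_j\|_\infty,\qquad y_j=H_{\eta_j}f,\qquad y=y_1+y_2,$$
and label the sets so that $n_1\ge n_2>0$. Then $2n_1\ge|U|-1-\varepsilon$ and $\|y\|_{M^\infty}\le\varepsilon$. Also $\|y_j\|_{M^\infty}\le Cn_j$, by (3).

In case (i), take $j=1$ and
$$K=\eta_1\otimes\bar\eta_1-\eta_2\otimes\bar\eta_2,\qquad\text{so that}\qquad\Psi K=y\otimes\bar y_1-y_2\otimes\bar y .$$
In case (ii), take $j=2$ and
$$K=\eta_1\otimes\bar\eta_2-\eta_2\otimes\bar\eta_1,\qquad\text{so that}\qquad\Psi K=y\otimes\bar y_2-y_2\otimes\bar y .$$
In both cases $K$ is supported in $M$, and $\|\Psi K\|_{M^\infty}\le2C\varepsilon n_j$.

Fix $\chi_i\in C_c^\infty$ equal to $1$ on $S_i$ and to $0$ on the other set. Testing $K$ against $\chi_1e_u\otimes\overline{\chi_je_v}$ gives $n_1n_j\le C'\|K\|_{M^\infty}$. Lemma 4 now yields $n_1\le4CC'\varepsilon/A$. For small $\varepsilon$, this contradicts $2n_1\ge|U|-1-\varepsilon$. $\square$

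## 5. Identification by delta trains

Finally we prove the companion result [PZ, Theorem 3.9]. Let $L$ be a positive integer, and let $a,b>0$ satisfy $abL=1$. For an $L$-periodic sequence $c$ on $\mathbb Z^d$ and $\mu=(m,n)\in\mathbb Z^{2d}$, put
$$f_c=\sum_{r\in\mathbb Z^d}c_r\delta_{ar}\in M^\infty(\mathbb R^d),\qquad\tilde\mu=(am,bn),\qquad(\rho(\mu)c)_r=e^{2\pi in\cdot r/L}c_{r-m}.$$
We regard periodic sequences as vectors in $\mathbb C^{L^d}$. Note that $\pi(\tilde\mu)f_c=f_{\rho(\mu)c}$, and that $\rho(\mu)\rho(\mu')$ is a unimodular multiple of $\rho(\mu+\mu')$.

Let $c\in\mathbb C^L$, and let $\Lambda\subset\mathbb Z^2\times\mathbb Z^2$ be finite and admissible. Set
$$M_\Lambda=\bigcup_{(p,q)\in\Lambda}\Big((\tilde p,\tilde q)+\big([0,a)\times[0,b)\big)^2\Big),$$
and consider the family
$$\rho(p)c\otimes\overline{\rho(q)c},\qquad(p,q)\in\Lambda.\tag{5}$$
Up to complex conjugation, these are the columns of the matrix $(\overline G\otimes G)|_\Lambda$ of [PZ].

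**Theorem 6.**

* *(a) If (5) is linearly independent, then $f_c$ identifies $\mathrm{StOPW}(M)$ for every closed $M\subset M_\Lambda$.*
* *(b) If (5) is linearly dependent, then $f_c$ does not identify $\mathrm{StOPW}(M_\Lambda)$.*

The closedness assumed in (a) is part of the definition of the class in [PZ, Definition 2.7].

*Proof of (a).* Let $\gamma=c\otimes\bar c$, $F=f_\gamma=f_c\otimes\bar f_c$ and $U=JM$, which is compact. Since $R_{\mathbf Hf_c}=\Psi R_{\boldsymbol\eta}$, it suffices to prove that $\|H_\eta F\|_{M^\infty}$ and $\|\eta\|_{M^\infty}$ are comparable for $\eta$ supported in $U$. The upper bound follows from (2) and (3).

For the lower bound, fix $z_0\in U$ and let $N=\{\mu\in\mathbb Z^4:z_0+\tilde\mu\in U\}$. The half-open boxes tile $\mathbb R^4$, so $N$ lies in a translate of $J\Lambda$. The vectors $\rho(\mu)\gamma$ with $\mu\in J\Lambda$ are those in (5), so the vectors with $\mu\in N$ are independent too. Choose a periodic sequence $\beta$ with
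$$b^2\langle\beta,\rho(\mu)\gamma\rangle=\delta_{\mu,0}\qquad(\mu\in N).$$
Choose also a closed ball $O$ around $z_0$ so small that $O+\tilde\mu$ misses $U$ for all $\mu\notin N$.

For a smooth $\theta$ supported in $O$, consider the Schwartz function
$$\varphi(x)=H_\theta f_\beta(x)=\sum_j\beta_j\int\theta(x-aj,\nu)e^{2\pi i\nu\cdot x}d\nu .$$
For $z=(t,\nu)$, Poisson summation over each residue class of $r$ modulo $L$ gives
$$\begin{aligned}V_F\varphi(z)&=\sum_{m,r\in\mathbb Z^2}\bar\gamma_r\beta_{r+m}\int\theta(t-am,\nu+s)e^{2\pi is\cdot(t+ar)}ds\\&=b^2\sum_{\mu=(m,n)}\langle\beta,\rho(\mu)\gamma\rangle\,e^{-2\pi ibn\cdot(t-am)}\,\theta(z-\tilde\mu).\end{aligned}$$
By the choice of $\beta$ and $O$, this equals $\theta$ near $U$. The last bound in (3), applied to $f_\beta$ and $O$, therefore gives
$$|\langle\eta,\theta\rangle|=|\langle H_\eta F,H_\theta f_\beta\rangle|\le C\|H_\eta F\|_{M^\infty}\|\hat\theta\|_1.\tag{6}$$

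Take finitely many smooth functions $\chi_i$, each supported in such a ball, with $\sum_i\chi_i=1$ near $U$. Apply (6) to $\theta=\chi_ig_w$, where $g$ is now the Gaussian on $\mathbb R^4$. Since $\|\hat\theta\|_1\le\|\hat\chi_i\|_1\|\hat g\|_1$ for every $w$, summing over $i$ gives $\|\eta\|_{M^\infty}\le C\|H_\eta F\|_{M^\infty}$.

*Proof of (b).* There is a nonzero matrix $X$, supported in $\Lambda$, with
$$\sum_{p,q} X_{pq}\,\rho(p)c\otimes\overline{\rho(q)c}=0 .$$
The same holds for $X^*$, so we may take $X$ Hermitian.

Take two random vectors $(Y_p)$, indexed by $\{p:(p,p)\in\Lambda\}$, with covariances $\|X\|I+X$ and $\|X\|I$, where $\|X\|$ is the operator norm. The two processes $\sum_pY_p\delta_{\tilde p}$ have different autocorrelations, both supported in $M_\Lambda$. Their outputs $\sum_pY_pf_{\rho(p)c}$ have the same autocorrelation, so (1) fails. $\square$
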